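\documentclass[oneside,a4paper,12pt,notitlepage]{article}
\usepackage[left=0.9in,right=0.9in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the comparison results for $p$-Laplace equations with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

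\begin{abstract}
Amato, Gentile and Masiello compared, in Lorentz norms, the solution to a Robin
problem for the $p$-Laplacian with the solution to the symmetrized problem. We
derive their results from one pointwise estimate, obtained by differentiating an
explicit function. No Gronwall argument is needed.

The same proof covers the spaces $L^{qk,q}$ with $1\le q\le p$, and it enlarges
the range of $k$ for $L^{pk,p}$ when $p<n$. When $p>n$, the $L^{pk,p}$ inequality
is false in part of the range originally stated, and we find the exact range.

\medskip
\noindent\emph{Mathematics Subject Classification:} 35J92, 35B51.\\
\emph{Key words and phrases:} $p$-Laplacian, Robin boundary conditions, symmetrization.
\end{abstract}

\section{Introduction}

Fix $n\ge2$, $1<p<\infty$ and $\beta>0$, and put $p'=p/(p-1)$. Given a bounded
open Lipschitz set $\Omega\subset\R^n$, not necessarily connected, and a
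non-negative $f\in L^{p'}(\Omega)$, we denote by $u$ the solution to
\begin{equation}\label{Pu}
\begin{cases}
-\operatorname{div}(\abs{\nabla u}^{p-2}\nabla u)=f&\text{in }\Omega,\\
\abs{\nabla u}^{p-2}\dfrac{\partial u}{\partial\nu}+\beta\abs{u}^{p-2}u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
This means that $u\in W^{1,p}(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\abs{\nabla u}^{p-2}\nabla u\cdot\nabla\varphi\,dx
+\beta\int_{\partial\Omega}\abs{u}^{p-2}u\,\varphi\dH=\int_\Omega f\varphi\,dx
\qquad\forall\varphi\in W^{1,p}(\Omega).
\end{equation}
The function to be compared with $u$ is the solution $v$ to
\begin{equation}\label{Pv}
\begin{cases}
-\operatorname{div}(\abs{\nabla v}^{p-2}\nabla v)=f^\sharp&\text{in }\Omega^\sharp,\\
\abs{\nabla v}^{p-2}\dfrac{\partial v}{\partial\nu}+\beta\abs{v}^{p-2}v=0&\text{on }\partial\Omega^\sharp.
\end{cases}
\end{equation}
Here $\Omega^\sharp$ is the ball about the origin with
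$\abs{\Omega^\sharp}=\abs{\Omega}$, and $f^\sharp$ is the Schwarz rearrangement of $f$.

Under Dirichlet conditions one has $u^\sharp\le v$, by the theorems of Talenti
\cite{T,T2}. Under Robin conditions this can fail, but for $p=2$ Alvino, Nitsch
and Trombetti \cite{ANT} showed that certain Lorentz norms can still be compared.
The case of general $p$ is due to Amato, Gentile and Masiello, whose main theorem
\cite[Theorem 1.1]{AGM} states that
\begin{align}
\norm{u}_{L^{k,1}(\Omega)}&\le\norm{v}_{L^{k,1}(\Omega^\sharp)}
&&\text{for }0<k\le\frac{n(p-1)}{(n-1)p},\label{A}\\
\norm{u}_{L^{pk,p}(\Omega)}&\le\norm{v}_{L^{pk,p}(\Omega^\sharp)}
&&\text{for }0<k\le\frac{n(p-1)}{(n-2)p+n}.\label{B}
\end{align}
They also obtained stronger conclusions for $f\equiv1$.

The proofs in \cite{AGM} start from a differential inequality for the
distribution function of $u$ and from the bound $\min u\le\min v$. Each conclusion
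then requires its own auxiliary functions, integrations by parts and application
of a Gronwall lemma, five applications in all. The same scheme is used in later
work on rigidity \cite{MP}, on stability \cite{ABCMP} and on Neumann problems on
manifolds \cite{LZ}.

We keep the differential inequality and replace the rest by a single pointwise
estimate, Lemma \ref{lem:point}. It comes from differentiating $t^p/y^{p-1}-y$
along $y=v^*(\mu(t))$, where $\mu$ is the distribution function of $u$. This
expression is suggested by the test function $(u^p-v^p)/v^{p-1}$, familiar from
Picone's identity and from the proof that the first eigenvalue is simple
\cite{AH,L}. All the norm inequalities follow by integrating the estimate once.

The plan is as follows. Section \ref{sec:prel} fixes the notation and contains
three lemmas. In Section \ref{sec:main} we deduce the next two theorems, in which
\[
\sigma=\frac{(n-1)p}{n(p-1)},\qquad\text{so that}\qquad
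(p-1)(\sigma-1)=1-\frac pn,\qquad 2\sigma-1=\frac{(n-2)p+n}{n(p-1)},
\]
and $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm1}
Let $u$ solve \eqref{Pu}, let $v$ solve \eqref{Pv}, and let $1\le q\le p$. Then
\begin{equation}\label{main}
\norm{u}_{L^{qk,q}(\Omega)}\le\norm{v}_{L^{qk,q}(\Omega^\sharp)}
\end{equation}
whenever $1/k\ge\sigma+(q-1)(\sigma-1)_+^2$. In particular:
\begin{enumerate}[(i)]
\item \eqref{A} holds for every $p>1$;
\item \eqref{B} holds for $p\le n$;
\item for $p>n$, the inequality in \eqref{B} holds for $0<k\le\dfrac{n(p-1)}{(n-1)p}$.
\end{enumerate}
\end{theorem}

The range in (iii) is smaller than the one printed in \eqref{B}. This cannot be
avoided, because \emph{the inequality is false for every larger $k$}
(Example \ref{ex}). Thus Theorem \ref{thm1} gives \eqref{A} and \eqref{B} for all
the values of $n,p,k$ for which they are true. For $p<n$ it gives more than
\eqref{B}: if $n=3$ and $p=2$, for instance, it allows $k\le9/13$ in place of
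$k\le3/5$.

The second theorem contains \cite[Theorem 1.2]{AGM}, which is the case $q\in\{1,p\}$.

\begin{theorem}\label{thm2}
Let $u$ and $v$ be as above, with $f\equiv1$.
\begin{enumerate}[(i)]
\item If $1<p\le\dfrac n{n-1}$, then $u^\sharp\le v$ in $\Omega^\sharp$.
\item If $p>\dfrac n{n-1}$, then \eqref{main} holds for $1\le q\le p$ and
$0<k\le\dfrac{n(p-1)}{n(p-1)-p}$.
\end{enumerate}
\end{theorem}

Section \ref{sec:concl} contains the counterexample and an open problem.

\section{Notions and preliminaries}\label{sec:prel}

We write $M=\abs{\Omega}$ and denote by $\omega_n$ the measure of the unit ball.

\begin{definition}
Let $g\ge0$ be measurable on $\Omega$, and set $\mu_g(t)=\abs{\{g>t\}}$. The
\emph{decreasing rearrangement} of $g$ is $g^*(s)=\abs{\{t\ge0:\mu_g(t)>s\}}$, and
its \emph{Schwarz rearrangement} is $g^\sharp(x)=g^*(\omega_n\abs{x}^n)$.
\end{definition}

Since $\mu_g$ is non-increasing and right-continuous, for $s,t\ge0$ we have
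\begin{equation}\label{inv}
t<g^*(s)\iff s<\mu_g(t).
\end{equation}

\begin{definition}
For $k>0$ and $q\ge1$, the \emph{Lorentz norm} of $g$ is given by
\[
\norm{g}_{L^{qk,q}}^q=qk\int_0^\infty t^{q-1}\mu_g(t)^{1/k}\,dt
=\int_0^Mg^*(s)^q\,s^{\frac1k-1}\,ds.
\]
\end{definition}

The two integrals agree by \eqref{inv} and Fubini's theorem. For $k=1$ this is
the $L^q$ norm.

We use two classical facts. The first is the Hardy--Littlewood inequality
$\int_Eg\,dx\le\int_0^{\abs{E}}g^*\,ds$. The second is the isoperimetric
inequality in the functional form
\begin{equation}\label{sob}
n\omega_n^{1/n}\norm{\varphi}_{L^{\frac n{n-1}}(\Omega)}
\le\int_\Omega\abs{\nabla\varphi}\,dx+\int_{\partial\Omega}\abs{\varphi}\dH
\qquad\forall\varphi\in W^{1,1}(\Omega),
\end{equation}
which is the sharp Sobolev inequality in $BV(\R^n)$ for the extension of
$\varphi$ by zero \cite{M}.

Problem \eqref{Pu} has exactly one solution, the minimizer of the strictly convex
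and coercive functional
\[
\mathfrak F(\varphi)=\frac1p\int_\Omega\abs{\nabla\varphi}^p\,dx
+\frac\beta p\int_{\partial\Omega}\abs{\varphi}^p\dH-\int_\Omega f\varphi\,dx.
\]
As $\mathfrak F(\abs{u})\le\mathfrak F(u)$, we have $u\ge0$. We assume
$f\not\equiv0$, since otherwise $u$ and $v$ vanish.

The function $v$ is explicit. For $0<s\le M$ put
\[
I(s)=n\omega_n^{1/n}s^{1-\frac1n},\qquad F(s)=\int_0^sf^*(r)\,dr,\qquad
a(s)=\frac{F(s)^{\frac1{p-1}}}{I(s)^{p'}}.
\]
Then $v(x)=V(\omega_n\abs{x}^n)$ and $v^*=V$, where
\begin{equation}\label{V}
V(s)=v_m+\int_s^Ma(r)\,dr,\qquad v_m=\left(\frac{F(M)}{\beta I(M)}\right)^{\frac1{p-1}}.
\end{equation}
Indeed, with $s=\omega_n\abs{x}^n$, this function satisfies
$\abs{\nabla v}^{p-1}I(s)=F(s)$, which is the equation integrated over the ball of
measure $s$. The value of $v_m$ gives the boundary condition, and
$v\in W^{1,p}(\Omega^\sharp)$ because $F(s)\le\norm{f}_{L^{p'}}s^{1/p}$.

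Note that $a$ is positive and locally absolutely continuous on $(0,M]$, and that
\begin{equation}\label{mon}
s^\sigma a(s)=\text{const}\cdot F(s)^{\frac1{p-1}}\quad\text{is non-decreasing.}
\end{equation}

\subsection{Useful lemmas}

Let $\mu=\mu_u$ and $T=\operatorname{ess\,sup}u\le\infty$. For $t>0$, let
$\Gamma_t\subset\partial\Omega$ be the set where the trace of $u$ exceeds $t$. We set
\[
b(t)=\beta^{-\frac1{p-1}}\int_{\Gamma_t}\frac1u\dH,\qquad w(s)=\frac{a(s)}{V(s)^{p-1}}.
\]

The first lemma is Talenti's level set inequality, in the form found for Robin
problems in \cite{ANT,AGM}. We include a proof, which works directly with
difference quotients.

\begin{lemma}\label{lem:level}
For almost every $t\in(0,T)$,
\begin{equation}\label{level}
1\le a(\mu(t))\bigl(-\mu'(t)+b(t)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{mass}
w(M)\int_0^\infty p\,t^{p-1}b(t)\,dt=v_m.
\end{equation}
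\end{lemma}

\begin{proof}
For $h>0$ let $\varphi=\min\{(u-t)_+,h\}$ and $S=\{x\in\Omega:t<u\le t+h\}$. We
apply \eqref{sob}, and then H\"older's inequality on $S\cup\Gamma_t$ with the
measure $dx$ on $S$ and $\varphi\dH$ on $\Gamma_t$:
\begin{align*}
hI(\mu(t+h))&\le\int_S\abs{\nabla u}\,dx+\int_{\Gamma_t}\varphi\dH\\
&\le\left(\int_S\abs{\nabla u}^p\,dx+\beta\int_{\Gamma_t}u^{p-1}\varphi\dH\right)^{\frac1p}
\left(\abs{S}+\beta^{-\frac1{p-1}}\int_{\Gamma_t}\frac\varphi u\dH\right)^{\frac1{p'}}.
\end{align*}
By \eqref{weak}, the first bracket equals $\int_\Omega f\varphi\,dx$, which is at
most $hF(\mu(t))$. The second is at most $\mu(t)-\mu(t+h)+hb(t)$. Dividing by $h$
and letting $h\to0$ at a point where $\mu$ is differentiable, we get
$I(\mu)\le F(\mu)^{1/p}(-\mu'+b)^{1/p'}$. This is \eqref{level}.

Fubini's theorem and \eqref{weak} with $\varphi=1$ give
\[
\int_0^\infty p\,t^{p-1}b(t)\,dt=\beta^{-\frac1{p-1}}\int_{\partial\Omega}u^{p-1}\dH
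=\frac{F(M)}{\beta^{p'}}=\frac{v_m^p}{a(M)},
\]
which is \eqref{mass}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:point}
For every $s\in(0,M)$,
\begin{equation}\label{point}
\frac{u^*(s)^p}{V(s)^{p-1}}-V(s)\le-v_m+\int_0^{u^*(s)}p\,t^{p-1}b(t)\,w(\mu(t))\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The function $y(t)=V(\mu(t))$ is non-decreasing on $[0,T)$, it is at least $v_m$,
and \eqref{level} says that $1-y'\le a(\mu)\,b$ almost everywhere. Put
\[
Z(t)=\frac{t^p}{y(t)^{p-1}}-y(t),\qquad\theta(t)=\frac t{y(t)}.
\]
By Young's inequality, $1+(p-1)\theta^p\ge p\,\theta^{p-1}$. Hence, almost everywhere,
\[
Z'=p\,\theta^{p-1}-\bigl(1+(p-1)\theta^p\bigr)y'
\le p\,\theta^{p-1}(1-y')\le p\,t^{p-1}b\,w(\mu).
\]
This inequality can be integrated, even though $\mu$ need not be absolutely
continuous. Indeed, $t^py^{1-p}-y$ is decreasing in $y$, so for $\tau<T$ the
function $Z(t)-p(\tau/v_m)^{p-1}t$ is non-increasing on $[0,\tau]$. Therefore
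$Z(\tau)\le Z(0)+\int_0^\tau Z'\,dt$, and $Z(0)\le-v_m$.

If $\tau<u^*(s)$, then $y(\tau)\le V(s)$ by \eqref{inv}, and so
\[
\frac{\tau^p}{V(s)^{p-1}}-V(s)\le Z(\tau)\le-v_m+\int_0^\tau p\,t^{p-1}b(t)\,w(\mu(t))\,dt.
\]
Letting $\tau\uparrow u^*(s)$ gives \eqref{point}. If $u^*(s)=0$, then
\eqref{point} just says that $V(s)\ge v_m$.
\end{proof}

The last lemma concerns only the explicit function $V$. Its proof is a variant of
the monotone form of l'H\^opital's rule.

\begin{lemma}\label{lem:weight}
Let $0<\alpha\le\sigma$ be such that $s^\alpha a(s)$ is non-decreasing. Let
$1\le q\le p$ and $\kappa\ge\alpha+\varepsilon$, where
$\varepsilon=(q-1)(\alpha-1)_+^2$. If
\[
K(s)=\int_0^sr^{\kappa-1}V(r)^{q-1}\,dr
\]
is finite, then $K(s)w(s)\le K(M)w(M)$ for $0<s\le M$.
\end{lemma}

\begin{proof}
Choose $C>0$ so that $D(s)=Cs^\alpha V(s)^{q-1}-K(s)$ vanishes at $M$. It suffices
to show that $D\ge0$. For then $Kw\le C\,s^\alpha a\,V^{q-p}$, with equality at
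$M$, and the right-hand side is non-decreasing.

With $\eta=sa/V$ and $H=s^{-\varepsilon}\bigl(\alpha-(q-1)\eta\bigr)$, we have
\begin{equation}\label{D}
D'=s^{\alpha+\varepsilon-1}V^{q-1}\bigl(CH-s^{\kappa-\alpha-\varepsilon}\bigr).
\end{equation}
We check that $H$ is non-increasing. From $V'=-a$ and $sa'\ge-\alpha a$ we get
$s\eta'\ge\eta^2+(1-\alpha)\eta$. Also $\varepsilon\le(\alpha-1)_+$, because
$(p-1)(\sigma-1)<1$. Hence, almost everywhere,
\[
s^{1+\varepsilon}H'=-\varepsilon\alpha+(q-1)(\varepsilon\eta-s\eta')
\le-\varepsilon\alpha+(q-1)\,\eta\,\bigl(2(\alpha-1)_+-\eta\bigr)
\le-\varepsilon\alpha+\varepsilon\le0,
\]
where the last step uses that $\varepsilon=0$ when $\alpha\le1$.

So the bracket in \eqref{D} is non-increasing, and $D'$ can change sign only from
positive to negative. Since $D(s)\ge-K(s)\to0$ as $s\to0$, and $D(M)=0$, it
follows that $D\ge0$.
\end{proof}

\section{Main results}\label{sec:main}

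\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{mon}, Lemma \ref{lem:weight} applies with $\alpha=\sigma$ and
$\kappa=1/k$. We may assume that $\norm{v}_{L^{qk,q}}^q=\int_0^MV\,dK$ is finite,
and then $K$ is finite because $V\ge v_m$. Integrate \eqref{point} with respect to
$dK(s)$. By \eqref{inv} and Fubini's theorem,
\[
\int_0^M\left(\frac{(u^*)^p}{V^{p-1}}-V\right)dK
\le-v_mK(M)+\int_0^Tp\,t^{p-1}b(t)\,w(\mu(t))K(\mu(t))\,dt\le0,
\]
where the last inequality follows from Lemma \ref{lem:weight} and \eqref{mass}.
Now $x^q-1\le\frac qp(x^p-1)$ for $x\ge0$. Taking $x=u^*/V$, we obtain
\[
\int_0^M\bigl((u^*)^q-V^q\bigr)s^{\frac1k-1}\,ds
\le\frac qp\int_0^M\left(\frac{(u^*)^p}{V^{p-1}}-V\right)dK\le0,
\]
which is \eqref{main}.

If $q=1$ or $p\ge n$, the condition on $k$ reads $k\le1/\sigma$. This gives (i)
and (iii). If $q=p\le n$, then $\sigma+(p-1)(\sigma-1)^2\le2\sigma-1$, which gives (ii).
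\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $F(s)=s$, so $a(s)$ is a constant multiple of $s^{-\alpha}$, with
\[
\alpha=\sigma-\frac1{p-1}=\frac{n(p-1)-p}{n(p-1)}<1.
\]
(i) Here $\alpha\le0$, so $w$ is non-decreasing. By \eqref{mass}, the right-hand
side of \eqref{point} is non-positive, and hence $u^*\le V$.

\smallskip\noindent
(ii) Here $0<\alpha<1$, so Lemma \ref{lem:weight} applies with $\varepsilon=0$ and
any $\kappa=1/k\ge\alpha$. The proof of \eqref{main} above goes through unchanged.
\end{proof}

The choice $k=1$ in the two theorems gives the following.

\begin{corollary}
If $p\ge n$, or if $f\equiv1$, then
$\norm{u}_{L^q(\Omega)}\le\norm{v}_{L^q(\Omega^\sharp)}$ for every $q\in[1,p]$.
\end{corollary}

The case $q=p\ge n$ is the only one used in the proof of the Faber--Krahn
inequality in \cite[Section 4]{AGM}. That application is therefore not affected by
the correction to \eqref{B}.

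\section{Conclusions}\label{sec:concl}

It remains to show that the range in Theorem \ref{thm1}(iii) is exact. We use a
union of two balls, like the examples in \cite{AGM}, and let $\beta$ tend to zero.

\begin{example}\label{ex}
Let $\Omega=B\cup B'$, where $B$ and $B'$ are balls with disjoint closures and
$\abs{B}=1$, and let $f=\chi_B$. For any $p>1$ and $k>1/\sigma$, we have
$\norm{u}_{L^{pk,p}(\Omega)}>\norm{v}_{L^{pk,p}(\Omega^\sharp)}$ when $\beta$ is small enough.
\end{example}

\begin{proof}
Formula \eqref{V}, applied on $B$, gives $u\ge(\beta I(1))^{-\frac1{p-1}}$ in $B$.
Applied on $\Omega^\sharp$, it gives $v\le(\beta I(M))^{-\frac1{p-1}}+A$, where
$A=\int_0^Ma\,ds$ is finite and independent of $\beta$. Therefore
\begin{equation}\label{bounds}
\norm{u}_{L^{pk,p}}^p\ge k\,(\beta I(1))^{-p'},\qquad
\norm{v}_{L^{pk,p}}^p\le kM^{\frac1k}\Bigl((\beta I(M))^{-\frac1{p-1}}+A\Bigr)^p.
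\end{equation}
As $\beta\to0$, the ratio of the second bound to the first tends to
$M^{\frac1k-\sigma}$, which is less than $1$ because $M>1$.
\end{proof}

For $p>n$ we have $2\sigma-1<\sigma$, so \eqref{B} is false for
$1/\sigma<k\le1/(2\sigma-1)$. For instance, if $n=2$ and $p=3$, it is stated for
$k\le2$ and holds exactly for $k\le4/3$. The argument in \cite{AGM} relies on the
bound $\mu(t)^{1/k-\sigma}\le M^{1/k-\sigma}$, which is not available for $k>1/\sigma$.

\begin{remark}
Requiring $\Omega$ to be connected does not restore \eqref{B} for $p>n$. Fix
$\beta$ so that the first bound in \eqref{bounds} exceeds the second. Join the
balls by a cylinder of radius $\rho$ about the segment between their centres, keep
$f=\chi_B$, and let $u_\rho$ be the new solution. The second bound is continuous
in $M$, so it suffices to show that $u_\rho\to u$ uniformly on $B$ as $\rho\to0$.

Extend $u$ into the cylinder by
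$u|_{\partial B}\,(1-\rho^{-1/p}\operatorname{dist}(x,B))_+$. The energy of this
competitor is $\mathfrak F(u)+O(\rho^{n-2+1/p})$, and the energy of $u_\rho$ is no
larger. Hence $u_\rho$ is bounded in $W^{1,p}(B)$. By lower semicontinuity, every
weak limit minimizes the energy of $B$, and so equals $u$. The convergence is
uniform because $W^{1,p}(B)$ embeds compactly in $C(\overline B)$.
\end{remark}

For $p<n$, a gap remains between Theorem \ref{thm1} and Example \ref{ex}. It lies
entirely outside the range of \eqref{B}.

\medskip\noindent
\textbf{Open problem.} Let $1<p<n$. Does \eqref{main} hold with $q=p$ when
$\sigma\le1/k<\sigma+(p-1)(\sigma-1)^2$?

\end{document}
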